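\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\att}{\operatorname{att}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\claim}[1]{\par\smallskip\noindent\underline{Claim #1:}}
\newcommand{\claimproof}{\par\smallskip\noindent\underline{Proof:} }
\newcommand{\claimend}{\hfill$\Diamond$\par\smallskip}

\begin{document}
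\title{Bounded Lettericity and Geometric Griddability\\ of Finitely Defined Classes are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has lettericity at most $k$ if its vertices can be ordered and labelled with $k$ letters so that adjacency depends only on letters and order. For permutation classes, the counterpart of bounded lettericity is geometric griddability. Both properties have strong structural consequences, but it has been open how to recognize them from the forbidden patterns of a class. We show that both are decidable for classes with finitely many forbidden patterns. Such a class has unbounded lettericity if and only if it has an infinite model of a special, finitely described kind, which we call a circuit. We also characterize bounded lettericity for arbitrary hereditary classes. There circuits do not suffice, and there are continuum many minimal graph classes of unbounded lettericity. The decision procedure and both characterizations apply to all structures with unary and binary relations.
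\end{abstract}

\section{Introduction}

Letter graphs were introduced by Petkov\v{s}ek~\cite{Petkovsek} as a source of graph classes that are well-quasi-ordered by induced subgraphs. About a decade later, Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{AABRV} introduced geometrically griddable permutation classes. They proved that these are finitely based, well-quasi-ordered, and have rational generating functions. The two notions describe the same phenomenon: a permutation class is geometrically griddable if and only if its inversion graphs have bounded lettericity~\cite{ALWZ,AFKLVZ}.

To apply these theories to a class given by forbidden patterns, one has to know whether the class falls under them. For the weaker property of monotone griddability, Huczynska and Vatter~\cite{HV} found an effective criterion. For geometric griddability and bounded lettericity, to our knowledge, neither a general criterion nor an algorithm was known. The closest work is that of Alecu and Lozin~\cite{AL}. They found infinitely many minimal classes of unbounded lettericity, built from \emph{chain circuits}, and left the complete description of the obstacles open. Ferguson and Vatter~\cite{FV} settled the case of classes whose prime graphs have bounded lettericity. Other algorithmic results presuppose a bound. The minimal graphs of lettericity greater than a given $k$ have computably bounded size~\cite{AKLZ}, and the basis of a geometric grid class is computable from its matrix~\cite{Braunfeld}. These results allow one to confirm that a class has the respective property, but not to refute it. Determining the lettericity of a single graph, a different problem, was recently shown to be NP-hard~\cite{FGMM,Vatter}.

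Our approach comes from automated reasoning. Voigt~\cite{Voigt} used Ramsey's theorem to show that a satisfiable universal sentence with bounded difference constraints over the reals has a \emph{uniform} model. On a bounded interval, such a model sees only the integral parts of numbers and the order of their fractional parts. Uniform models have finite descriptions, so they can be guessed and checked. A class with finitely many forbidden patterns is also given by a universal sentence. We show that uniform models witness not only its satisfiability but also the unboundedness of its lettericity.

Two kinds of uniform structures occur (Definition~\ref{def:circuit}). In a \emph{circuit}, the relations between points with equal fractional parts impose a cycle of ordering requirements. In a \emph{ladder}, the unit intervals interact along a path.

The main result is that bounded lettericity and geometric griddability are decidable for classes with finitely many forbidden patterns (Theorems~\ref{thm:decidable} and~\ref{thm:permutations}). It rests on two characterizations. An arbitrary hereditary class has bounded lettericity exactly if its models include no circuit and no ladders beyond some length (Theorem~\ref{thm:structure}). For finitely many forbidden patterns, excluding circuits is enough (Corollary~\ref{cor:circuits}), because a long path can be closed into a cycle without creating new small substructures. This step fails for general classes (Proposition~\ref{prop:continuum}). It resembles the closing lemmas of dynamics, and the use of periodic obstacles in~\cite{ACFL} to decide a threshold for the speed of graph classes. We obtain no explicit bound on the running time, and we do not treat relations of arity greater than two.

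Four longer proofs are outlined where they are needed. Their complete versions form the appendix.

\section{Preliminaries and notation}

We fix a finite signature of unary and binary predicate symbols. This covers graphs, directed graphs, posets, and permutations, the latter viewed as sets with two linear orders. Substructures are always induced, and $[k]$ stands for $\{1,\dots,k\}$.

The \emph{type} $\tp(x,y)$ is the set of atomic formulas, including equality, that the pair $(x,y)$ satisfies. It determines $\tp(x,x)$ and $\tp(y,y)$. If $\theta=\tp(x,y)$, we write $\theta\op$ for $\tp(y,x)$. The number of types is denoted by $g$.

A class $\cC$ of finite structures is \emph{hereditary} if it is closed under isomorphisms and substructures. A \emph{model} of $\cC$ is a structure all of whose finite substructures lie in $\cC$. The class of finite structures that embed into a structure $N$ is written $\Age(N)$. We call $\cC$ \emph{finitely defined} if, for some $m\ge2$, a finite structure lies in $\cC$ exactly if all its substructures with at most $m$ elements do. Algorithms receive such a class as a finite list of forbidden substructures.

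\begin{definition}[lettericity]
A \emph{$k$-lettering} of a structure $A$ consists of a linear order $<$ on $A$, a map $\lambda:A\to[k]$, and a table $D$ such that $\tp(x,x)$ depends only on $\lambda(x)$ and
\[
\tp(x,y)=D(\lambda(x),\lambda(y))\qquad\text{whenever } x<y .
\]
The \emph{lettericity} of $A$ is the least such $k$, or $\infty$ if there is none.
\end{definition}

For graphs this is Petkov\v{s}ek's parameter. By compactness, the lettericity of a structure is the supremum of the lettericities of its finite substructures.

Given $\lambda$ and $D$, we write $x\to y$ if $x\neq y$ and $\tp(y,x)\neq D(\lambda(y),\lambda(x))$. This says that $y$ must not precede $x$. A suitable order exists if and only if this \emph{conflict digraph} is acyclic (cf.~\cite{AL,AKLZ}).

The next two lemmas adapt known arguments. For the first see~\cite{Petkovsek,OP}, and for the second~\cite{AKLZ}.

\begin{lemma}\label{lem:age}
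Every hereditary class of unbounded lettericity contains a minimal such class. The latter is the age of a structure of infinite lettericity.
\end{lemma}
\begin{proof}
If $A\setminus\{v\}$ has a $k$-lettering, then $A$ has a $(gk+1)$-lettering: record $\tp(v,x)$ in the letter of $x$, and put $v$ first with a new letter. So the minimal finite structures of lettericity greater than $k$ have lettericity at most $gk+1$. They are encoded by words over a fixed alphabet together with one of finitely many tables, and subwords encode substructures. As they form an antichain, Higman's lemma~\cite{Higman} shows that there are finitely many.

Each class in a chain of hereditary classes of unbounded lettericity contains one of these finitely many structures. Hence so does the intersection of the chain, for every $k$. Zorn's lemma yields a minimal class. It is not the union of two proper hereditary subclasses, so any two of its members embed into a third. It is therefore the age of a union of an increasing sequence of finite structures.
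\end{proof}

\begin{lemma}\label{lem:fixedk}
Given a finitely defined class $\cC$ and an integer $k$, one can decide whether all members of $\cC$ have lettericity at most $k$.
\end{lemma}
\begin{proof}
If there is a counterexample, there is one of lettericity at most $gk+1$. Membership in $\cC$ is expressible in first-order logic. The existence of a $k$-lettering is expressible in monadic second-order logic, by way of the conflict digraph. So for each table on $gk+1$ letters, the words encoding counterexamples are defined by a computable monadic second-order sentence. Satisfiability of such sentences over finite words is decidable~\cite{Buchi}.
\end{proof}

\section{Uniform structures and tools from Ramsey theory}

\begin{definition}[uniform structure]
A structure with domain $K\times\Rat$, where $K$ is finite, is \emph{uniform} if $\tp((a,s),(b,t))$ depends only on $a$, $b$, and on which of $s<t$, $s=t$, $s>t$ holds. The sets $\{a\}\times\Rat$ are its \emph{rows}, and the sets $K\times\{s\}$ are its \emph{columns}. Rows $a$ and $b$ are \emph{linked} if
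\[
\tp((a,0),(b,1))\neq\tp((a,1),(b,0)).
\]
\end{definition}

Reading $a$ as an integral part and $s$ as a nonzero fractional part, one recovers the uniformity condition of~\cite{Voigt}. In the theory of relations such structures go back to Pouzet, who calls them multichainable~\cite{Pouzet}. A uniform structure is determined by two of its columns, and all its substructures with $m$ elements occur within any $m$ columns.

\begin{definition}[circuit, ladder]\label{def:circuit}
A \emph{circuit} is a uniform structure with $K=\Int/\ell\Int$, $\ell\ge2$, such that
\[
\tp((a,0),(a+1,0))\neq\tp((a,1),(a+1,0))\qquad\text{for all } a\in K .
\]
A \emph{ladder of length $n$} is a uniform structure with $K=[n]$ in which distinct rows $a,b$ are linked if and only if $|a-b|=1$.
\end{definition}

An infinite matching is a circuit with two rows. So is an infinite direct sum of copies of the permutation $21$. The chain circuits of~\cite{AL} provide examples with more rows.

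We produce uniform structures by the classical ultrafilter proof of Ramsey's theorem, since we have to compare many of them at once. For a function $f$ with finite range and an ultrafilter $p$, let $\lim_{x\to p}f(x)$ be the value that $f$ takes on a member of $p$. Elements are identified with principal ultrafilters. Finitely many properties of $(x_1,\dots,x_n)$ that hold in the iterated limit $\lim_{x_1\to p_1}\cdots\lim_{x_n\to p_n}$ hold simultaneously for some tuple. We refer to picking such a tuple as a \emph{generic choice} along $p_1,\dots,p_n$.

For ultrafilters $p,q$ on a structure $N$ we put
\[
\tau(p,q):=\lim_{x\to p}\,\lim_{y\to q}\,\tp(x,y).
\]
Nonprincipal $p$ and $q$ are \emph{linked}, written $p\sim q$, if $\tau(p,q)\neq\tau(q,p)\op$. This relation is symmetric, and $p\sim p$ is possible.

\begin{lemma}\label{lem:ramsey}
Let $\fu$ be an ultrafilter on the $n$-tuples of distinct elements of $N$ whose projections $p_1,\dots,p_n$ are nonprincipal.
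\begin{enumerate}[label=(\roman*),nosep]
\item $\Age(N)$ has a uniform model with rows $1,\dots,n$ in which rows $a,b$ are linked if and only if $p_a\sim p_b$.
\item If no circuit is a model of $\Age(N)$, then there is a linear order $\prec$ on $[n]$ such that $\lim_{\bar x\to\fu}\tp(x_a,x_b)=\tau(p_a,p_b)$ whenever $a\prec b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $((a,s),(b,s))$ the type $\lim_{\bar x\to\fu}\tp(x_a,x_b)$, and give $((a,s),(b,t))$ the type $\tau(p_a,p_b)$ for $s<t$. Any finite number of columns embeds into $N$ by a generic choice along $\fu,\dots,\fu$. This proves~(i).

For $a\ne b$, draw an arc from $a$ to $b$ if $\tp((a,0),(b,0))\neq\tp((a,1),(b,0))$. The rows on a directed cycle would form a circuit. So the arcs extend to a linear order $\prec$. If $a\prec b$, there is no arc from $b$ to $a$, which is the equation in~(ii).
\end{proof}

Part~(i) applies to arbitrary nonprincipal $p_1,\dots,p_n$, with $\fu$ given by their iterated limit.

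Let $A\subseteq N$ be linearly ordered, and let $p,q$ be ultrafilters containing $A$. We call them \emph{level} if they contain the same initial segments of $A$. This is an equivalence relation. If they are not level, exactly one of them contains an initial segment that the other does not, and we say that it lies \emph{below} the other. If $A$ has a lettering, the \emph{letter} of $p$ is $\lim_{x\to p}\lambda(x)$.

\begin{lemma}\label{lem:level}
Let $A\subseteq N$ have a lettering with table $D$. Let $p,q$ be nonprincipal ultrafilters containing $A$, with letters $a,b$. Then $p\sim q$ if and only if $p,q$ are level and $D(a,b)\neq D(b,a)\op$.
\end{lemma}
\begin{proof}
If $p$ lies below $q$, then both $\tau(p,q)$ and $\tau(q,p)\op$ equal $D(a,b)$. The opposite case is symmetric.

Suppose that $p,q$ are level. The initial segment $\{x\mid\{y\mid y\le x\}\notin q\}$ does not change when $q$ is replaced by $p$. It belongs to both ultrafilters or to neither. In the first case $\tau(p,q)=D(a,b)$ and $\tau(q,p)\op=D(b,a)\op$. In the second case the two values are exchanged.
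\end{proof}

\begin{lemma}\label{lem:obstacles}
Circuits have infinite lettericity. A ladder of length $n\ge4$ has lettericity at least $n$.
\end{lemma}
\begin{proof}
Suppose that a circuit has a lettering. Choose two columns $s<t$ that carry the same letters and are ordered in the same way. For each $a$, the pairs $((a,s),(a+1,s))$ and $((a,t),(a+1,s))$ have equal letters and different types, so they are ordered differently. Hence either
\[
(a,s)<(a+1,s)<(a,t)<(a+1,t),
\]
or all three inequalities are reversed. In particular, rows $a$ and $a+1$ both increase from $s$ to $t$, or both decrease. So the same alternative holds for all $a$, and $<$ has a cycle in column $s$. This is absurd.

Now consider a lettering of a ladder. Fix a nonprincipal ultrafilter on $\Nat$, and let $p_a$ be its image under $s\mapsto(a,s)$. Then $p_a\sim p_b$ exactly if rows $a,b$ are linked. By Lemma~\ref{lem:level}, all $p_a$ are level, and any two with the same letter are linked to the same $p_c$. But rows $a<b$ are distinguished by $c=b+1$ if $b<n$, by $c=a-1$ if $a>1$, and by $c=2$ otherwise. So the $n$ letters are distinct.
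\end{proof}

\section{Obstacles to bounded lettericity in hereditary classes}\label{sec:structure}

In the lemmas of this section, $N$ is an infinite structure such that \emph{no circuit is a model of $\Age(N)$}. We show that $N$ has letterings locally. A graph of bounded degree then tells us whether they can be assembled into a global one.

\begin{definition}[direction, link graph]
Nonprincipal ultrafilters $p,p'$ on $N$ are \emph{twins} if $\tau(p,q)=\tau(p',q)$ for all ultrafilters $q$, principal or not. A \emph{direction} is a class of twins. A \emph{neighborhood} of a direction $P$ is a subset of $N$ that belongs to every $p\in P$. The \emph{link graph} $G$ has the directions as vertices, with $P\sim Q$ if their members are linked.
\end{definition}

Twins satisfy $\tau(y,p)=\tau(y,p')$ for all $y\in N$, and hence also $\tau(q,p)=\tau(q,p')$ for all $q$. So $\tau(y,P)$, $\tau(P,Q)$, and $G$ are well defined. Loops of $G$ are ignored when we speak of induced paths. Cofinite sets and the sets $\{x\mid\tau(x,q)=\tau(P,q)\}$ are neighborhoods of $P$. Therefore an ultrafilter containing all neighborhoods of $P$ belongs to $P$, and distinct directions have disjoint neighborhoods.

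\begin{definition}[chart]
A \emph{chart} for a finite set $\Sigma$ of directions consists of pairwise disjoint neighborhoods $A_P$ of the directions $P\in\Sigma$ and a linear order $<$ on their union such that, for all $P,Q\in\Sigma$,
\begin{enumerate}[label=(\alph*),nosep]
\item $\tp(x,y)=\tau(P,Q)$ whenever $x\in A_P$, $y\in A_Q$, and $x<y$;
\item $\tau(y,P)=\tau(Q,P)$ whenever $y\in A_Q$.
\end{enumerate}
\end{definition}

A chart is a lettering of $\bigcup_P A_P$ with letters $\Sigma$ and table $\tau$. It remains a chart when the neighborhoods are shrunk.

\begin{lemma}\label{lem:chart}
Every finite set $\Sigma$ of directions has a chart.
\end{lemma}
\begin{proof}
Start with disjoint neighborhoods satisfying~(b), and consider the conflict digraph for the table $\tau$. We shrink the neighborhoods until it is acyclic.

Fix $P_1,\dots,P_\ell\in\Sigma$. Suppose that, however the neighborhoods are shrunk, there is a cycle $x_1\to\dots\to x_\ell\to x_1$ of distinct elements with $x_i\in A_{P_i}$. Then there is an ultrafilter $\fu$ on these cycles whose $i$th projection lies in $P_i$. In the order given by Lemma~\ref{lem:ramsey}(ii), some index $i+1$ (modulo $\ell$) precedes $i$. Thus $\tp(x_{i+1},x_i)=\tau(P_{i+1},P_i)$ for $\fu$-almost all cycles, contradicting $x_i\to x_{i+1}$. So finitely many shrinking steps remove all cycles of length at most $2|\Sigma|^2+2$.

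Suppose that a cycle remains, and take a shortest one. It has no chord. By its length, it contains vertex-disjoint arcs $x\to y$ and $x'\to y'$ with the same pair $(P,Q)$ of letters. As there is no cycle of length two, $\tp(x,y)=\tau(P,Q)$. Together with $x\to y$ this gives $\tau(P,Q)\neq\tau(Q,P)\op$. Hence any two distinct elements with letters $P$ and $Q$ are joined by an arc, one way or the other. This applies to $x,y'$ and to $x',y$. The cycle has more than four vertices, so one of these arcs is a chord, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degree}
There is an integer $\Delta$ such that every direction is linked to at most $\Delta$ directions.
\end{lemma}
\begin{proof}[Proof sketch]
By compactness, $N$ has a finite partition in which any three infinite parts lie in a common chart. Two ultrafilters linked to the same $p$ are level in every chart that contains all three. If they also contain the same part and agree on the elements of the finite parts, they are twins.
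\end{proof}

Next we control how a chart relates to the rest of $N$. For a finite set $\Sigma$ of directions, let $\Sigma^+$ consist of $\Sigma$ and all directions linked to a member of $\Sigma$. This set is finite by Lemma~\ref{lem:degree}.

\begin{lemma}\label{lem:closed}
There is a chart for $\Sigma^+$ with the following additional property.
\begin{enumerate}[label=(\alph*),start=3,nosep]
\item If $P\in\Sigma$, $x\in A_P$, and $y\in N\setminus\{x\}$, then $\tp(y,x)=\tau(y,P)$ unless $y\in A_Q$ for some $Q\sim P$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof sketch]
By Lemma~\ref{lem:ramsey}(ii), as $x$ tends to $P$, the elements $y$ with $\tp(y,x)\neq\tau(y,P)$ tend to directions linked to $P$. We close small neighborhoods under passing from $x$ to such a $y$. Property~(a) shows that boundedly many steps suffice, so the closure stays within a chart.
\end{proof}

\begin{lemma}\label{lem:finite}
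If all connected components of $G$ are finite, then $N$ has finite lettericity.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:closed} to each component $\Sigma=\Sigma^+$. The domain $S$ of the resulting chart has a lettering. Moreover, for $x\in S$ and $y\notin S$, the type $\tp(y,x)$ depends only on $y$ and the letter of $x$. Every nonprincipal ultrafilter contains one of these sets $S$, so finitely many of them cover all but finitely many elements. Adding singletons, we get a cover $S_1,\dots,S_n$ of $N$ by sets with the same two properties.

Assign each element to the first $S_i$ that contains it. Order the elements by this index $i$, and those with equal index by the order of $S_i$. The new letter of $y$ records $i$, the letter of $y$ in $S_i$, and the type between $y$ and each letter of each $S_j$ with $j<i$. This is a lettering of $N$ with finitely many letters.
\end{proof}

\begin{theorem}\label{thm:structure}
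A hereditary class $\cC$ has bounded lettericity if and only if no circuit is a model of $\cC$ and the ladders that are models of $\cC$ have bounded length.
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:obstacles}. Conversely, suppose that $\cC$ has unbounded lettericity and no circuit among its models. By Lemma~\ref{lem:age} it has a model $N$ of infinite lettericity. By Lemma~\ref{lem:finite} the link graph of $N$ has an infinite component. By Lemma~\ref{lem:degree} this component contains arbitrarily long induced paths, and Lemma~\ref{lem:ramsey}(i) turns them into ladders.
\end{proof}

The ladders cannot be omitted from the theorem. In fact, no countable list of classes can account for all instances of unbounded lettericity.

\begin{proposition}\label{prop:continuum}
There are continuum many minimal hereditary graph classes of unbounded lettericity that have no circuit among their models.
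\end{proposition}
\begin{proof}[Proof sketch]
For irrational $\alpha\in(0,\frac12)$, join two points of $\Rat/\Int$ if their distance is less than $\alpha$. The multiples of $\alpha$ give ladders of every length. Irrationality rules out circuits, and the long ladders determine $\alpha$.
\end{proof}

\section{Decidability of bounded lettericity for finitely defined classes}\label{sec:decidable}

A circuit is a finite certificate of unbounded lettericity, whereas an infinite sequence of ladders is not. We now replace the ladders by a circuit. The price is that only small substructures are preserved, but this is all that a finitely defined class can detect. We say that a structure \emph{embeds $m$-locally} into $N$ if all its substructures with at most $m$ elements embed into $N$.

\begin{lemma}\label{lem:closing}
Suppose that no circuit is a model of $\Age(N)$ and that the link graph of $N$ has an infinite component. For every $m\ge2$ there is a uniform structure that embeds $m$-locally into $N$ and whose graph of linked rows has an induced cycle of length greater than $m$.
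\end{lemma}
\begin{proof}[Proof sketch]
An infinite induced path in $G$ accumulates at a path $Q_1,\dots,Q_L$. Hence it returns infinitely often to a chart around $Q_1,\dots,Q_L$. We keep one or two of its excursions between consecutive returns, and join their ends by new copies of $Q_1,\dots,Q_L$. The two ends of a copy may belong at different places in the order of the chart. However, each copy has $m+1$ consecutive rows that do not interact with the excursions. A set of $m$ elements misses one of these rows. Its two sides can then be inserted into the chart independently, and a generic choice embeds the result into $N$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $m\ge2$, and let $U$ be a uniform structure whose graph of linked rows has an induced cycle of length $\ell>m$. Then some circuit embeds $m$-locally into $U$.
\end{lemma}
\begin{proof}
Keep only the rows of the cycle, numbered by $\Int/\ell\Int$. Redefine the types inside the columns. For $b=a+1$, and for distinct unlinked rows $a,b$, give $((a,s),(b,s))$ the type of $((a,0),(b,1))$. For unlinked rows this rule is consistent with exchanging $a$ and $b$. Since consecutive rows are linked, the result is a circuit.

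A set of at most $m$ elements misses some row, say row $0$. For small rational $\varepsilon>0$, the map $(a,s)\mapsto(a,s+a\varepsilon)$, where $1\le a<\ell$, embeds this set into $U$.
\end{proof}

\begin{corollary}\label{cor:circuits}
A finitely defined class has bounded lettericity if and only if no circuit is a model of it.
\end{corollary}
\begin{proof}
Necessity follows from Lemma~\ref{lem:obstacles}. Let $\cC$ be defined by substructures with at most $m$ elements and have unbounded lettericity. By Lemma~\ref{lem:age} it has a model $N$ of infinite lettericity. If some circuit is a model of $\Age(N)$, we are done. Otherwise Lemmas~\ref{lem:finite}, \ref{lem:closing}, and~\ref{lem:twist} yield a circuit that embeds $m$-locally into $N$. This circuit is a model of $\cC$.
\end{proof}

Let $\cC$ be given by forbidden substructures with at most $m$ elements. We run the following two steps for $k=1,2,3,\dots$
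\begin{enumerate}[label=(\arabic*)]
\item Test by Lemma~\ref{lem:fixedk} whether all members of $\cC$ have lettericity at most $k$. If so, answer \emph{bounded} and output $k$.
\item For each of the finitely many circuits with $k+1$ rows, test whether the substructure on $m$ columns lies in $\cC$. If it does for one of them, answer \emph{unbounded} and output this circuit.
\end{enumerate}
By Corollary~\ref{cor:circuits}, the procedure terminates and its answer is correct.

\begin{theorem}\label{thm:decidable}
It is decidable whether a finitely defined class of structures with unary and binary relations has bounded lettericity. In particular, this holds for graph classes given by finitely many forbidden induced subgraphs.
\end{theorem}

\section{Recognizing geometrically griddable permutation classes}

Let $M$ be a matrix with entries in $\{0,1,-1\}$. Its \emph{standard figure}~\cite{AABRV} is drawn in a grid of unit squares, one for each entry. It contains the open increasing diagonal of each square with entry $1$ and the open decreasing diagonal of each square with entry $-1$. A finite set of points on the figure, no two sharing a coordinate, determines a permutation. These permutations form the class $\operatorname{Geom}(M)$. A permutation class is \emph{geometrically griddable} if it is contained in some $\operatorname{Geom}(M)$.

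We use the theorem of Alecu, Ferguson, Kant\'e, Lozin, Vatter, and Zamaraev~\cite{AFKLVZ} that a permutation class is geometrically griddable whenever its inversion graphs have bounded lettericity. The other direction of the following lemma is the encoding by words from~\cite{AABRV}.

\begin{lemma}\label{lem:permutations}
A permutation class is geometrically griddable if and only if it has bounded lettericity as a class of structures with two linear orders.
\end{lemma}
\begin{proof}
A lettering of a permutation yields a lettering of its inversion graph. So bounded lettericity implies geometric griddability by the theorem just quoted.

Conversely, consider finitely many points on a standard figure. Both coordinates of such a point have the same distance $d$ from the nearest integer. After a small perturbation along the diagonals, the values $d$ are distinct and less than $\frac12$. Order the points by $d$, and label each with the half of the diagonal on which it lies. Letters and order determine how the coordinates of any two points compare. The number of letters depends only on $M$.
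\end{proof}

The axioms of linear orders use three variables, so the permutations avoiding a finite set of patterns form a finitely defined class. By Corollary~\ref{cor:circuits} and Lemma~\ref{lem:permutations}, this class is geometrically griddable exactly if no circuit is a model of it. When it is, a matrix $M$ can be found by enumeration, since the basis of $\operatorname{Geom}(M)$ is computable~\cite{Braunfeld}. Theorem~\ref{thm:decidable} gives the following result.

\begin{theorem}\label{thm:permutations}
Given a finite set of permutations, it is decidable whether the class of permutations avoiding them is geometrically griddable.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Details Concerning Section~\ref{sec:structure}}

\subsubsection*{Proof of Lemma~\ref{lem:degree}}

\begin{proof}
The nonprincipal ultrafilters on $N$ form a compact space, in which those containing a given set form an open set. By Lemma~\ref{lem:chart}, for any three of them there is a chart whose domain belongs to all three. By compactness, finitely many charts suffice for all triples.

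Consider the finite partition of $N$ generated by the sets $A_P$ of these charts. Every infinite part belongs to a nonprincipal ultrafilter. Hence any three infinite parts lie in the domain of one of the charts, and each of them carries a single letter there. Let $F$ be the union of the finite parts.

Let $q$ and $q'$ both be linked to $p$. Suppose that they contain the same part $X$ and that $\tau(q,y)=\tau(q',y)$ for all $y\in F$. We show that they are twins. The lemma then holds with $\Delta$ equal to $g^{|F|}$ times the number of parts.

Let $z$ be an ultrafilter, possibly principal, that is not an element of $F$. It contains an infinite part. Take a chart that contains the parts of $p$, $q$, and $z$. By Lemma~\ref{lem:level}, both $q$ and $q'$ are level with $p$ in this chart, and thus with each other. For $x\in X$ with $x\ne z$, the type $\tau(x,z)$ depends only on whether $x$ lies in the initial segment
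\[
\{x\mid x<y\text{ for $z$-almost all } y\}.
\]
Since $q$ and $q'$ agree on this segment, $\tau(q,z)=\tau(q',z)$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:closed}}

\begin{proof}
Take a chart for $\Sigma^+$ with neighborhoods $A^0_P$. For $P\in\Sigma$ and $x\in A^0_P$, call $y\in N\setminus\{x\}$ an \emph{exception} of $x$ if $\tp(y,x)\neq\tau(y,P)$. Other elements $x$ have no exceptions, by convention.

\claim{I} Let $P\in\Sigma$, and let $B_Q$ be a neighborhood of $Q$ for each $Q\sim P$. The elements of $A^0_P$ whose exceptions all lie in $\bigcup_{Q\sim P}B_Q$ form a neighborhood of $P$.

\claimproof Otherwise there is $p\in P$ such that $p$-almost every $x$ has an exception $y(x)$ outside the union. Let $q$ be the image of $p$ under $x\mapsto y(x)$. For fixed $y$ we have $\tp(y,x)=\tau(y,P)$ for $p$-almost all $x$, so $q$ is nonprincipal. By the definition of exceptions,
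\[
\lim_{x\to p}\tp(y(x),x)\ \neq\ \lim_{x\to p}\tau(y(x),P)\ =\ \tau(q,p).
\]
Apply Lemma~\ref{lem:ramsey}(ii) to the image of $p$ under $x\mapsto(x,y(x))$. It shows that the left side is $\tau(q,p)$ or $\tau(p,q)\op$. Hence $q\sim p$. But then $q$ contains some $B_Q$, contrary to the choice of $y(x)$.\claimend

Put $h:=|\Sigma^+|^2+1$. By Claim~I there are neighborhoods $A^0_P\supseteq A^1_P\supseteq\dots\supseteq A^h_P$ such that all exceptions of elements of $A^{i+1}_P$ lie in $\bigcup_{Q\sim P}A^i_Q$. Let $A$ be the set of elements reachable from $\bigcup_PA^h_P$ by repeatedly passing to an exception.

\claim{II} Every element of $A$ is reachable in fewer than $h$ steps.

\claimproof Otherwise some element needs exactly $h$ steps, say $x_0,\dots,x_h$. All these elements lie in the original chart. If $x_i$ and $x_{i+1}$ have letters $P$ and $Q$, then~(b) gives $\tp(x_{i+1},x_i)\neq\tau(Q,P)$, and~(a) gives $x_i<x_{i+1}$. Two steps $i<j$ have the same pair $(P,Q)$ of letters. Since $x_i<x_{j+1}$, we obtain
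\[
\tp(x_{j+1},x_i)=\tau(P,Q)\op=\tp(x_{i+1},x_i)\neq\tau(Q,P)=\tau(x_{j+1},P).
\]
So $x_{j+1}$ is an exception of $x_i$, and the sequence can be shortened.\claimend

Consequently $A\subseteq\bigcup_PA^1_P$. Put $A_P:=A\cap A^0_P$. This set contains $A^h_P$ and is thus a neighborhood of $P$. Every exception of an element of $A_P$ lies in $A$ and in some $A^0_Q$ with $Q\sim P$. This is property~(c).
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:continuum}}

\begin{proof}
Write $\|x\|$ for the distance from $x$ to the nearest integer. For irrational $\alpha\in(0,\frac12)$, let $N_\alpha$ be the graph on $\Rat/\Int$ in which distinct $x,y$ are adjacent if $\|x-y\|<\alpha$. For $a\ge1$, let $p_a$ be an ultrafilter on $\Rat/\Int$ that converges to $a\alpha$ from above. For $a\neq b$ we have $p_a\sim p_b$ exactly if $|a-b|=1$. By Lemmas~\ref{lem:ramsey}(i) and~\ref{lem:obstacles}, $\Age(N_\alpha)$ has unbounded lettericity.

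Let $U$ be a circuit or a ladder that is a model of $\Age(N_\alpha)$, with rows numbered $1,\dots,n$. By the pigeonhole principle, for every $j$ we can embed $j$ columns of $U$ into $N_\alpha$ so that each row has diameter less than $1/j$. Pass to a subsequence along which row $a$ converges to a point $z_a\in\Real/\Int$. Adjacency between consecutive rows is not constant, so $z_{a+1}-z_a=\pm\alpha$. Hence $z_a=z_1+k_a\alpha$ for integers $k_a$ with $k_1=0$ and $|k_{a+1}-k_a|=1$.

Write each point of row $a$ as $z_a+\varepsilon$ with a small real offset $\varepsilon$. Let $j$ be large, and consider two distinct points in rows $a$ and $b$. If $|k_a-k_b|\neq1$, they are adjacent exactly if $\|(k_a-k_b)\alpha\|<\alpha$. If $|k_a-k_b|=1$, their offsets differ because the points are rational, and adjacency is determined by which offset is larger. So ordering by offsets, with ties broken arbitrarily, gives a lettering in which row $a$ has the letter $k_a$. Thus the lettericity of $U$ is at most the number of distinct values $k_a$.

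By Lemma~\ref{lem:obstacles}, $U$ is not a circuit. If $U$ is a ladder of length $n\ge4$, the same lemma shows that the $k_a$ are distinct, so that $|k_a-k_b|=|a-b|$. Rows at distance $d\ge2$ are then adjacent exactly if $\|d\alpha\|<\alpha$. By equidistribution, the set of these $d$ has density $2\alpha$. Therefore, for $\alpha\neq\beta$, the ladders that are models of both $\Age(N_\alpha)$ and $\Age(N_\beta)$ have bounded length. By Theorem~\ref{thm:structure}, the intersection of the two ages has bounded lettericity. The minimal subclasses that Lemma~\ref{lem:age} provides for different $\alpha$ are hence distinct.
\end{proof}

\subsection{Details Concerning Section~\ref{sec:decidable}}

\subsubsection*{Proof of Lemma~\ref{lem:closing}}

\begin{proof}
By Lemma~\ref{lem:degree} and K\H{o}nig's lemma, $G$ contains an infinite path whose finite segments are shortest paths. This path is induced. Choose ultrafilters $p_0,p_1,\dots$ from its vertices, and fix a nonprincipal ultrafilter $\omega$ on $\Nat$. For $t\in\Int$, let $Q_t$ be the direction of the nonprincipal ultrafilter
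\[
\{X\subseteq N\mid X\in p_{i+t}\text{ for $\omega$-almost all } i\}.
\]

\claim{I} The directions $Q_t$ form an induced path in $G$.

\claimproof Let $t<t'$, and take a chart for $\{Q_t,\dots,Q_{t'}\}$. For $\omega$-almost all $i$, the ultrafilters $p_{i+t},\dots,p_{i+t'}$ have the letters $Q_t,\dots,Q_{t'}$. Consecutive ones are linked, so all are level by Lemma~\ref{lem:level}. By the same lemma, $Q_t\sim Q_{t'}$ holds exactly if $p_{i+t}\sim p_{i+t'}$, that is, if $t'=t+1$. Moreover $Q_t\neq Q_{t'}$, since only the latter is linked to $Q_{t'+1}$.\claimend

\noindent\emph{Returns of the path.}
Put $L:=(2\Delta+2)(m+2)$. The \emph{depth} of a direction is its distance in $G$ from $\{Q_1,\dots,Q_L\}$. Let $\Sigma$ be the set of directions of depth at most $m$, and fix a chart for $\Sigma^+$ with property~(c). From now on, letters and the terms \emph{level} and \emph{below} refer to this chart. If $p_l$ contains $A_P$, define the set of its \emph{attachments} by
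\[
\att(l):=\{t\in[L]\mid P\sim Q_t\}.
\]
If $p_l$ contains no $A_P$, put $\att(l):=\emptyset$. In both cases $|\att(l)|\le\Delta$.

For infinitely many $i$, the ultrafilter $p_{i+t}$ has the letter $Q_t$ for all $t$ with $-1\le t\le L+2$. Each such $i$ has $\att(i)=\{1\}$. Let $u$ be one of them other than the least, and put $v:=u+L+1$. By Claim~I,
\[
\att(u-1)=\emptyset,\qquad\att(u)=\{1\},\qquad\att(v)=\{L\},\qquad\att(v+1)=\emptyset .
\]
Let $u'$ be the last index before $u$ that has an attachment, and let $v'$ be the first such index after $v$.

The ultrafilters $p_u,\dots,p_v$ are all level. If $p_{u'}$ were level with them, Lemma~\ref{lem:level} would give $p_{u'}\sim p_{u+t}$ for $t\in\att(u')$. This is impossible on an induced path. So $p_{u'}$ and $p_u$ are not level. Likewise, $p_{v'}$ and $p_v$ are not level.

The indices $u',u,v,v'$ have at most $2\Delta+2$ attachments in total. Hence $[L]$ contains an interval $B$ of $m+1$ integers that avoids them all. Every attachment of these four indices lies to the \emph{left} or to the \emph{right} of $B$.

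We choose a set $J$ of indices and one or two \emph{strands}. Each strand has a \emph{left anchor} and a \emph{right anchor} in $J$. The first of the following cases that applies is used.
\begin{itemize}
\item If $u'$ has an attachment on the right, let $J:=\{u',\dots,u\}$. There is one strand, with left anchor $u$ and right anchor $u'$.
\item If $v'$ has an attachment on the left, let $J:=\{v,\dots,v'\}$. There is one strand, with left anchor $v'$ and right anchor $v$.
\item Otherwise let $J:=\{u',\dots,u\}\cup\{v,\dots,v'\}$. There are two strands, with left anchors $u',u$ and right anchors $v,v'$. On each side, strand $1$ gets the anchor whose ultrafilter lies below the other.
\end{itemize}
Every anchor has an attachment on its own side, and the other members of $J$ have no attachments. Inspection of the three cases also shows:
\begin{itemize}
\item[($*$)] Let $l\in J$ and $t\in\att(l)$, and let $a$ be the anchor of some strand on the side of $t$. Then $l=a$, or $p_l$ and $p_a$ are not level.
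\end{itemize}
For an anchor $a$, put $\varepsilon_a:=1$ if $x<y$ holds in the limit $\lim_{x\to p_a}\lim_{y\to p_a}$, and $\varepsilon_a:=-1$ otherwise.

\smallskip\noindent\emph{The closed structure.}
Let $V$ have the elements $y_{l,s}$ and $w_{j,t,s}$, where $l\in J$, $j$ is a strand, $t\in[L]$, and $s\in\Rat\setminus\{0\}$. Its types are defined as follows, with tuples of indices compared lexicographically.
\begin{enumerate}[label=(\arabic*)]
\item $\tp(y_{l,s},y_{l',s'}):=\tau(p_l,p_{l'})$ if $(s,l)<(s',l')$.
\item $\tp(w_{j,t,s},w_{j',t',s'}):=\tau(Q_t,Q_{t'})$ if $(j,s,t)<(j',s',t')$.
\item $\tp(y_{l,s},w_{j,t,s'}):=\tau(p_l,Q_t)$ if $t\notin\att(l)$.
\item If $t\in\att(l)$, let $P$ be the letter of $p_l$, and let $a$ be the anchor of strand $j$ on the side of $t$. Then
\[
\tp(y_{l,s},w_{j,t,s'}):=
\begin{cases}
\tau(P,Q_t)&\text{if $p_l$ lies below $p_a$, or if $l=a$ and $\varepsilon_as\le s'$,}\\
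\tau(Q_t,P)\op&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
These rules agree on the types $\tp(x,x)$, since such types are constant on each $A_P$.

\claim{II} $V$ embeds $m$-locally into $N$.

\claimproof Let $X\subseteq V$ have at most $m$ elements. Let $I=-I$ be a finite set of nonzero rationals that contains the last index of every element of $X$. Choose elements $\hat y_{l,s}\in N$ for $l\in J$ and $s\in I$ generically along the ultrafilters $p_l$, in the lexicographic order of $(s,l)$. In this way we achieve the following.
\begin{itemize}[nosep]
\item The elements $\hat y_{l,s}$ have the types prescribed by~(1).
\item We have $\hat y_{l,s}\in A_P$ exactly if $A_P\in p_l$, and $\tau(\hat y_{l,s},Q_t)=\tau(p_l,Q_t)$ for all $t\in[L]$.
\item For each anchor $a$, the element $\hat y_{a,\varepsilon_as}$ increases with $s$ in the order of the chart.
\item If $a,b$ are anchors and $p_a$ lies below $p_b$, then all $\hat y_{a,s}$ precede all $\hat y_{b,s'}$.
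\end{itemize}
Identify each $y_{l,s}\in X$ with $\hat y_{l,s}$, and call the elements $w_{j,t,s}\in X$ \emph{new}. If there are no new elements, we are done.

Since $|B|>m$, some $t_0\in B$ is not the middle index of any new element. Give each new element $w_{j,t,s}$ the letter $Q_t$, and insert it into the order of the chart immediately after $\hat y_{a,\varepsilon_as}$. Here $a$ is the left anchor of strand $j$ if $t<t_0$, and its right anchor if $t>t_0$. Elements inserted at the same place are ordered by $t$.

We check that the elements of $X$ that have letters, with their types from $V$, obey the table $\tau$ in this order.
\begin{itemize}[nosep]
\item For two elements of $N$ this is property~(a).
\item New elements on the same side of $t_0$ are ordered as in~(2).
\item New elements on opposite sides of $t_0$ have unlinked letters by Claim~I, so their order is irrelevant.
\item Consider $y_{l,s}$ with letter $P$ and a new element $w_{j,t,s'}$. If $t\notin\att(l)$, the letters are unlinked, and $\tau(p_l,Q_t)=\tau(P,Q_t)$ by~(b). If $t\in\att(l)$, then $t\notin B$, so $t$ lies on the same side of $t_0$ as of $B$. By~($*$), the first case of~(4) then applies exactly if $y_{l,s}$ precedes $w_{j,t,s'}$.
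\end{itemize}

The letters of new elements have depth $0$. So at most $m-1$ positive depths occur in $X$, and some $d\in[m]$ does not occur. Let $X_0$ consist of the elements of $X$ with a letter of depth less than $d$, and let $X_1:=X\setminus X_0\subseteq N$. Suppose that $x\in X_0$ has the letter $P$ and that $y\in X_1$. Then $y$ has no letter linked to $P$, and we claim that
\[
\tp(y,x)=\tau(y,P).
\]
If $x\in N$, this is property~(c). If $x$ is new, rule~(3) applies, and the equation follows from the choice of the elements $\hat y_{l,s}$.

Finally, let $x_1<\dots<x_r$ be the elements of $X_0$, with letters $P_1,\dots,P_r$. Replace them by elements of $N$ chosen generically along ultrafilters from $P_1,\dots,P_r$. The chosen elements have the types $\tau(P_i,P_j)$ for $i<j$, and the types $\tau(y,P_i)$ with $y\in X_1$. So we obtain an embedding of $X$ into $N$.\claimend

Call the sets $Y_l:=\{y_{l,s}\mid s\neq0\}$ and $W_{j,t}:=\{w_{j,t,s}\mid s\neq0\}$ \emph{lines}. Split every line $Z$ into two rows $Z^+$ and $Z^-$ according to the sign of $s$, and use $|s|$ as the column index. The rules (1)--(4) depend only on the lines involved and on comparisons of $s'$ with $s$ or $-s$. As the positive rationals are order-isomorphic to $\Rat$, this makes $V$ a uniform structure.

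\claim{III} The graph of linked rows of $V$ has an induced cycle of length greater than $m$.

\claimproof Consider the following pairs of lines:
\begin{itemize}[nosep]
\item $Y_l$ and $Y_{l+1}$, for $l,l+1\in J$;
\item $W_{j,t}$ and $W_{j,t+1}$;
\item $Y_a$ and $W_{j,t}$, where $t\in\att(a)$ and $a$ is the anchor of strand $j$ on the side of $t$.
\end{itemize}
In the first two cases, rows with equal signs are linked. In the third case, the row of $Y_a$ with sign $\sigma$ is linked to the row of $W_{j,t}$ with sign $\varepsilon_a\sigma$.

These pairs contain a cycle of lines through all $W_{1,t}$ with $t\in B$. Indeed, each strand connects its two anchors across $B$, and each interval of $J$ connects the two anchors at its ends. The graph of linked rows contains a double cover of this cycle. So it has a cycle through the rows $W^+_{1,t}$, $t\in B$.

By~(2), (3), and Claim~I, a row $W^+_{1,t}$ with $t\in B$ is linked to exactly two other rows, namely $W^+_{1,t-1}$ and $W^+_{1,t+1}$. A shortest cycle through one of these $m+1$ rows therefore contains all of them. It is induced, because a chord would give a shorter cycle through the same row.\claimend

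Claims~II and~III prove the lemma.
\end{proof}

\end{document}
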